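\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Doubles of arbitrary ASI conformal bialgebras]{On double constructions for arbitrary antisymmetric infinitesimal conformal bialgebras}
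\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T10, 17A30, 17B62, 17B69}
\keywords{associative conformal algebra, antisymmetric infinitesimal conformal bialgebra, Frobenius conformal algebra, locality, pseudodifferential operator}

\begin{abstract}
In this paper, we remove the hypotheses of finiteness and freeness from the theorem of Hong and Bai which identifies antisymmetric infinitesimal (ASI) conformal bialgebras with double constructions. For every associative conformal algebra $A$, of any rank and with any torsion, the ASI conformal bialgebra structures on $A$ are in bijection with the smooth double constructions over $A$. These are ordinary associative algebras with an invariant form, built from $A$ and smooth functions on the line. The double cannot always be a conformal algebra. If $A$ is finitely generated, or has zero left or right annihilator, then a conformal double exists exactly when $A$ embeds in some associative conformal algebra with a faithful symmetric invariant form, whatever the bialgebra structure is. We also determine which countably generated ASI conformal bialgebras have a double construction in the original sense. Finally, $\Cend_N$ has an ASI conformal bialgebra structure whose smooth double is an algebra of pseudodifferential operators and which has no conformal double.
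\end{abstract}

\maketitle

\section{Introduction}
Conformal algebras were introduced by Kac to axiomatize the singular part of the operator product expansion of chiral fields (\cite{K}). The associative ones enter through representation theory (\cite{DK}), where the role of the matrix algebra is played by the algebra $\Cend_N$ of conformal endomorphisms. This algebra has infinite rank over $\CC[\p]$, and accordingly much of the structure theory of associative conformal algebras concerns the case of infinite rank (\cite{BKL,Ko,R}).

The study of conformal bialgebras began with the work of Liberati \cite{L} on the Lie case. The associative counterparts of Lie bialgebras are the antisymmetric infinitesimal (ASI) bialgebras of Zhelyabin \cite{Z}, Aguiar \cite{Ag} and Bai \cite{B}. Their conformal version is due to Hong and Bai \cite{HB}; see also \cite{LG} for infinitesimal pseudobialgebras. The main theorem of \cite{HB} says that an ASI conformal bialgebra structure on $A$ is equivalent to a double construction of Frobenius conformal algebra on $A\oplus A^{*c}$, where $A^{*c}$ is the conformal dual, provided that $A$ is finitely generated and free as a $\CC[\p]$-module.

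As is noted in \cite{HB}, the bialgebra axioms make sense without these two hypotheses. The hypotheses are nevertheless kept in the later theorems of the same type for Lie and Leibniz conformal bialgebras (\cite{HBG,XBH1,XBH2}), and we know of no version without them. In infinite rank, the closest work is that of Boyallian and Liberati \cite{BL}, who attach a dual coalgebra to an arbitrary Lie conformal algebra. There are two obstacles to forming a double. The conformal dual does not see torsion, and in infinite rank the products on $A\oplus A^{*c}$ are power series in $\la$ rather than polynomials.

In this paper, we deal with both obstacles and obtain the following results.
\begin{enumerate}
\item[(1)] For an \emph{arbitrary} associative conformal algebra $A$, the ASI conformal bialgebra structures on $A$ are in bijection with the smooth double constructions over $A$, and are characterized by matched pairs (Theorem~\ref{thm:smooth}).
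\item[(2)] Suppose that $A$ is finitely generated as an algebra, or has zero left or right annihilator. Then an ASI conformal bialgebra structure on $A$ has a conformal double if and only if $A$ is a subalgebra of some associative conformal algebra with a faithful symmetric invariant form (Theorem~\ref{thm:conf}). Thus the obvious necessary condition is sufficient. This can fail for an infinitely generated algebra whose annihilators have rank one.
\item[(3)] If all the definitions of \cite{HB} are kept unchanged, we determine exactly which countably generated ASI conformal bialgebras have a double construction (Theorem~\ref{thm:full}). Some of them have infinite rank.
\end{enumerate}
The double in (1) is an ordinary associative algebra and not a conformal one. This cannot be avoided, since neither a conformal algebra with nonzero torsion nor $\Cend_N$ is contained in an associative conformal algebra with a faithful symmetric invariant form.

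The idea behind (1) is to replace $A^{*c}$ by the space of $\CC[\p]$-module homomorphisms from $A$ to $C^\infty(\mathbb R)$, and to pair it with the coefficient algebra of $A$ formed with test functions. Coefficient algebras of this kind are standard (\cite{K,BDK}). No information is lost, because $C^\infty(\mathbb R)$ is an injective cogenerator over $\CC[\p]$, a fact familiar in linear systems theory (\cite{O}). The classical argument for ASI bialgebras (\cite{Ag,B,Z}) can then be carried out. For (2), we single out the conformal functionals which are local with $A$, and show that the bialgebra axioms force enough of them to be local with each other.

The sections are arranged in the following way. Section 2 recalls the definitions and the theorem of Hong and Bai. In Section 3, we introduce smooth double constructions and prove (1). In Section 4, we study conformal doubles and prove (2). Section 5 contains the proof of (3). In Section 6, we make the criterion in (2) explicit for differential conformal algebras and treat $\Cend_N$.

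All vector spaces and tensor products are over $\CC$, and $H=\CC[\p]$. We write $I$ for the identity map and $\tau$ for the flip of two tensor factors. For an $H$-module $M$, put $\p_1=\p\ot I$ and $\p_2=I\ot\p$, and let $H$ act on $M\ot M$ through $\p^{\ot^2}=\p_1+\p_2$. A set of linear maps defined on $M$ is called {\bf separating} if their common kernel is zero.

\section{Preliminaries on antisymmetric infinitesimal conformal bialgebras}
We fix the notation and state the theorem to be extended. Further details can be found in \cite{K} and \cite{HB}.

\begin{defi}
An {\bf associative conformal algebra} is an $H$-module $A$ with a bilinear map $A\times A\to A[\la]$, $(a,b)\mapsto a_\la b=\sum_n\la^n a_{[n]}b$, such that for all $a,b,c\in A$,
\begin{gather*}
(\p a)_\la b=-\la\, a_\la b,\qquad a_\la(\p b)=(\la+\p)\,a_\la b\qquad\text{(sesquilinearity)},\\
(a_\la b)_{\la+\mu}c=a_\la(b_\mu c).
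\end{gather*}
It is {\bf finite} if it is finitely generated as an $H$-module. It is {\bf finitely generated} if it is generated by a finite set under $\p$ and the products $a_{[n]}b$.
\end{defi}

Put $L(a)_\la b=a_\la b$ and $R(a)_\la b=b_{-\la-\p}a$. Associativity gives
\begin{equation}\label{eq:LR}
L(a)_\la L(b)_\mu=L(a_\la b)_{\la+\mu},\qquad R(b)_\mu R(a)_\la=R(a_\la b)_{\la+\mu}.
\end{equation}
The opposite algebra $A^\op$ is $A$ with the product $R(a)_\la b$. The {\bf right annihilator} of $A$ is $\{b\in A\mid a_\la b=0,\ \forall\, a\in A\}$, and the {\bf left annihilator} is the right annihilator of $A^\op$.

\begin{ex}
Let $U$ be an associative algebra with a locally nilpotent derivation $d$. The {\bf differential conformal algebra} $\Diff(U,d)$ is $H\ot U$ with the product determined by
\[
a_\la b=a\,e^{\la d}(b),\qquad\forall\ a,b\in U.
\]
For $d=0$ it is the current algebra $\Cur(U)$. For $U=M_N(\CC[x])$ and $d=d/dx$ it is $\Cend_N$ (see \cite{Ko,R}).
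\end{ex}

By a {\bf coproduct} on $A$ we mean any $H$-module homomorphism $\Delta:A\to A\ot A$. We write $\Delta(a)=a_{(1)}\ot a_{(2)}$, with the summation understood.

\begin{defi}[\cite{HB}]
Let $A$ be an associative conformal algebra with a coproduct $\Delta$. Set
\begin{align*}
\Gamma_\la(a,b)&=\Delta(a_\la b)-(I\ot L(a)_\la)\Delta(b)-(R(b)_{-\la-\p^{\ot^2}}\ot I)\Delta(a),\\
\Theta_\la(a,b)&=(L(b)_{-\la-\p^{\ot^2}}\ot I-I\ot R(b)_{-\la-\p^{\ot^2}})\Delta(a)\\
&\qquad+\tau(L(a)_\la\ot I-I\ot R(a)_\la)\Delta(b).
\end{align*}
Then $(A,\Delta)$ is an {\bf ASI conformal bialgebra} if $(\Delta\ot I)\Delta=(I\ot\Delta)\Delta$ and $\Gamma_\la(a,b)=\Theta_\la(a,b)=0$ for all $a,b\in A$.
\end{defi}

Explicitly,
\begin{align}
\Gamma_\la(a,b)&=\Delta(a_\la b)-b_{(1)}\ot a_\la b_{(2)}-{a_{(1)}}_{\la+\p_2}b\ot a_{(2)},\label{eq:Gamma}\\
\Theta_\la(a,b)&=b_{-\la-\p_1-\p_2}a_{(1)}\ot a_{(2)}-a_{(1)}\ot{a_{(2)}}_{\la+\p_1}b\label{eq:Theta}\\
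&\qquad+b_{(2)}\ot a_\la b_{(1)}-{b_{(2)}}_{-\la-\p_1}a\ot b_{(1)}.\nonumber
\end{align}
Here each product is first expanded in powers of its subscript, and $\p_1,\p_2$ act on the resulting tensors.

The {\bf conformal dual} $M^{*c}$ of an $H$-module $M$ consists of the linear maps $f:M\to\CC[\la]$ with $f_\la(\p m)=\la f_\la(m)$. It is an $H$-module by $(\p f)_\la=-\la f_\la$. A {\bf conformal bilinear form} on $M$ is a bilinear map $\langle\cdot,\cdot\rangle_\la:M\times M\to\CC[\la]$ such that $u\mapsto\langle u,\cdot\rangle_\la$ is an $H$-module homomorphism $M\to M^{*c}$. We call the form {\bf faithful} if this homomorphism is injective and, following \cite{HB}, {\bf non-degenerate} if it is bijective. The form is {\bf symmetric} if $\langle u,v\rangle_\la=\langle v,u\rangle_{-\la}$. A form on a conformal algebra is {\bf invariant} if
\[
\langle u_\la v,w\rangle_\mu=\langle u,v_{\mu-\la}w\rangle_\la,\qquad\forall\ u,v,w.
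\]
The module $A\oplus A^{*c}$ has the natural symmetric form
\begin{equation}\label{eq:nat}
\langle a+f,b+g\rangle_\la=f_\la(b)+g_{-\la}(a).
\end{equation}
A coproduct on $A$ defines a series $f*_\la g\in A^{*c}[[\la]]$ for $f,g\in A^{*c}$ by
\begin{equation}\label{eq:dualprod}
(f*_\la g)_\mu(b)=f_\la(b_{(1)})\,g_{\mu-\la}(b_{(2)}),\qquad\forall\ b\in A.
\end{equation}

\begin{defi}[\cite{HB}]\label{def:HB}
A {\bf double construction of Frobenius conformal algebra} for $(A,\Delta)$ is an associative conformal algebra structure on $A\oplus A^{*c}$ such that $A$ and $A^{*c}$ are subalgebras, the product of $A^{*c}$ is \eqref{eq:dualprod}, and the form \eqref{eq:nat} is invariant and non-degenerate.
\end{defi}

\begin{thm}[{\cite[Corollary 4.8]{HB}}]\label{thm:HB}
Let $A$ be a finite associative conformal algebra, free as an $H$-module, with a coassociative coproduct $\Delta$. Then $(A,\Delta)$ is an ASI conformal bialgebra if and only if it has a double construction of Frobenius conformal algebra, if and only if $A$ and $A^{*c}$ form a matched pair under the duals of their regular bimodules.
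\end{thm}

\section{Smooth double constructions}
We attach to an associative conformal algebra two vector spaces in duality, and identify its ASI conformal bialgebra structures with double constructions on their direct sum. No restriction is placed on the underlying $H$-module.

Let $\cE$ be the algebra of smooth complex functions of $t\in\mathbb R$, and let $\cE_c$ be the ideal of functions with compact support. Put $D=d/dt$, and write $\int$ for the integral over $\mathbb R$. For an $H$-module $M$, set
\begin{align*}
\wt M&=(M\ot\cE_c)/\operatorname{span}\{\p m\ot\phi+m\ot\phi'\},\\
M^\vee&=\{F:M\to\cE\mid F\text{ is linear and }F(\p m)=F(m)',\ \forall\, m\in M\}.
\end{align*}
The class of $m\ot\phi$ is denoted by $m(\phi)$. Integration by parts shows that
\[
\langle F,m(\phi)\rangle=\int\phi\,F(m)
\]
is a well-defined pairing of $M^\vee$ with $\wt M$. We say that $F$ vanishes on an interval if every $F(m)$ does. A subset $S\subset M^\vee$ is {\bf total} if the functionals $m\mapsto F(m)(0)$, $F\in S$, are separating. We also put $(F_1\ot\cdots\ot F_k)(m_1\ot\cdots\ot m_k)=F_1(m_1)\cdots F_k(m_k)\in\cE$.

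The next lemma is the elementary one-variable case of a well-known duality (cf.\ \cite{O}).

\begin{lem}\label{lem:dual}
Let $M$ be an $H$-module.
\begin{enumerate}
\item[(a)] For a submodule $N$, every $F\in N^\vee$ extends to an element of $M^\vee$. If $F$ vanishes on an open interval $J$, then the extension can be chosen to vanish on $J$.
\item[(b)] $M^\vee$ is total, and the pairing of $M^\vee$ with $\wt M$ has zero kernel on both sides.
\item[(c)] Let $S$ be total and $w=\sum_n\la^nw_n\in M^{\ot k}[\la]$. If
\[
\sum_n\int\phi^{(n)}\psi\,(F_1\ot\cdots\ot F_k)(w_n)=0,\qquad\forall\ \phi,\psi\in\cE_c,\ F_1,\dots,F_k\in S,
\]
then $w=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $0\ne p\in H$ and $u\in\cE$, the equation $p(D)v=u$ has a solution $v\in\cE$. If $u$ vanishes on $J$, then so does the solution with zero initial data at a point of $J$. Thus $\cE$ and its submodule of functions vanishing on $J$ are divisible. Hence they are injective over the principal ideal domain $H$.

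(b) If $m\ne0$, then $Hm\cong H/(p)$, where $p$ (possibly zero) has a root $\alpha$. By (a), the assignment $m\mapsto e^{\alpha t}$ extends to an element of $M^\vee$. So $M^\vee$ is total.

A nonzero $F$ clearly pairs nontrivially with some $m(\phi)$. A nonzero element of $\wt M$ is the image of a nonzero element of $\wt N$ for a finitely generated submodule $N$. By (a) and the structure theorem for $H$-modules, it suffices to treat $N=H/(p)$. Then $\wt N=\cE_c/p(-D)\cE_c$ and $N^\vee=\ker p(D)$. We must show that every $\phi\in\cE_c$ orthogonal to $\ker p(D)$ lies in $p(-D)\cE_c$.

This is clear if $p$ is constant, including $p=0$. Otherwise write $p=(\p-\alpha)q$. Since $\int\phi e^{\alpha t}=0$, the function
\[
\psi(t)=-e^{-\alpha t}\int_{-\infty}^te^{\alpha s}\phi(s)\,ds
\]
has compact support, and $(-D-\alpha)\psi=\phi$. If $q(D)u=0$, write $u=(D-\alpha)v$. Then $p(D)v=0$, so $\int\psi u=\int\phi v=0$. By induction on the degree, $\psi\in q(-D)\cE_c$, as required.

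(c) Since $\psi$ and the derivatives of $\phi$ at $0$ are arbitrary, $(F_1\ot\cdots\ot F_k)(w_n)$ vanishes at $0$ for every $n$. Choose a finite-dimensional subspace $V\subset M$ with $w_n\in V^{\ot k}$. The functionals $m\mapsto F(m)(0)$, $F\in S$, span $V^*$. Hence $w_n=0$.
\end{proof}

We shall often use the following rule. In the element $\sum_nw_n(\phi^{(n)}\psi)\in\wt M$ attached to $w=\sum_n\la^nw_n\in M[\la]$, multiplying $w$ by $\la$ replaces $\phi$ by $\phi'$, and multiplying $w$ by $-\la-\p$ replaces $\psi$ by $\psi'$.

From now on, $A$ is an associative conformal algebra. By this rule and sesquilinearity,
\begin{equation}\label{eq:coeff}
a(\phi)\,b(\psi)=\sum_n(a_{[n]}b)(\phi^{(n)}\psi)
\end{equation}
is a well-defined product on $\wt A$, and $\wt{A^\op}=(\wt A)^\op$. The product is associative, because the Leibniz rule gives
\begin{equation}\label{eq:assoc}
\begin{gathered}
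(a(\phi)b(\psi))c(\chi)-a(\phi)(b(\psi)c(\chi))=\sum_{m,n}z_{mn}(\phi^{(m)}\psi^{(n)}\chi),\\
\text{where}\quad\sum_{m,n}\la^m\mu^nz_{mn}=(a_\la b)_{\la+\mu}c-a_\la(b_\mu c).
\end{gathered}
\end{equation}

Give $A^\vee$ the topology defined by the seminorms $\|F\|_{Y,K}=\max_{a\in Y,\,t\in K}|F(a)(t)|$, where $Y\subset A$ is finite and $K\subset\mathbb R$ is compact.

\begin{defi}
A bilinear product on $A^\vee$ is called {\bf differential} if it is jointly continuous, the translations in $t$ are automorphisms of it, and $FG$ vanishes on every open interval on which $F$ or $G$ vanishes.
\end{defi}

The following description is in the spirit of Peetre's characterization of differential operators (\cite{P}).

\begin{pro}\label{pro:peetre}
The formula
\begin{equation}\label{eq:FG}
(FG)(a)=F(a_{(1)})\,G(a_{(2)}),\qquad\forall\ F,G\in A^\vee,\ a\in A,
\end{equation}
gives a bijection between coproducts on $A$ and differential products on $A^\vee$.
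\end{pro}

\begin{proof}
For a coproduct $\Delta$, the Leibniz rule shows that $FG\in A^\vee$, and this product is clearly differential. It determines $\Delta$ by Lemma~\ref{lem:dual}.

Conversely, take a differential product and fix $a\in A$. Put $\beta(F,G)=(FG)(a)(0)$. By continuity, $|\beta(F,G)|\le C\|F\|_{Y,K}\|G\|_{Y,K}$ for some $C,Y,K$. Write the submodule generated by $Y$ as $N=He_1\oplus\cdots\oplus He_r\oplus T$, where the $He_i$ are free and $T$ is the finite-dimensional torsion submodule. By Lemma~\ref{lem:dual}(a), $\beta$ induces a bilinear form on $N^\vee=\cE^r\oplus T^\vee$. This form satisfies the same estimate, and is zero whenever one argument vanishes near $0$.

Therefore the restriction of $\beta(\cdot,G)$ to each copy of $\cE$ is a distribution supported at $0$, of order at most some $k$ depending only on $Y$. Such a distribution is a linear combination of the derivatives of order at most $k$ at $0$ (\cite[Theorem 2.3.4]{Ho}). Moreover, an element of $T^\vee$ solves a first order linear system, so it is determined by its value at $t=0$. Set
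\[
W=T\oplus\operatorname{span}\{\p^je_i\mid 1\le i\le r,\ 0\le j\le k\}.
\]
Then $\beta(F,G)$ depends on $F$ only through the functional $w\mapsto F(w)(0)$ on $W$, and likewise for $G$. As $\dim W<\infty$, there is $\Delta(a)\in W\ot W$ for which \eqref{eq:FG} holds at $t=0$. By translation, it holds for all $t$.

By Lemma~\ref{lem:dual}, \eqref{eq:FG} determines $\Delta(a)$ uniquely. Hence $\Delta$ is linear, and differentiating \eqref{eq:FG} gives $\Delta(\p a)=\p^{\ot^2}\Delta(a)$.
\end{proof}

\begin{defi}
A {\bf smooth double construction} over $A$ is an associative algebra structure on $\cD(A)=\wt A\oplus A^\vee$ satisfying the following conditions:
\begin{enumerate}
\item[(1)] $\wt A$, with the product \eqref{eq:coeff}, is a subalgebra;
\item[(2)] $A^\vee$ is a subalgebra whose product is differential;
\item[(3)] the symmetric form $\langle x+F,y+G\rangle=\langle F,y\rangle+\langle G,x\rangle$ is invariant, that is, $\langle uv,w\rangle=\langle u,vw\rangle$ for all $u,v,w\in\cD(A)$.
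\end{enumerate}
\end{defi}

By Lemma~\ref{lem:dual}(b), this form always has zero kernel. So the notion is an infinite-dimensional version of the double constructions of Frobenius algebras in \cite{B}.

Let $\Delta$ be a coproduct on $A$, and give $A^\vee$ the product \eqref{eq:FG}. For $x=a(\phi)$, $F\in A^\vee$ and $b\in A$, set
\begin{equation}\label{eq:act}
\begin{aligned}
(F\ract x)(b)&=\sum_n\phi^{(n)}F(a_{[n]}b),& F\lact x&=a_{(1)}\big(\phi F(a_{(2)})\big),\\
(x\lact F)(b)&=\sum_n(-D)^n\big(\phi F(b_{[n]}a)\big),\quad& x\ract F&=a_{(2)}\big(\phi F(a_{(1)})\big).
\end{aligned}
\end{equation}
Using integration by parts, we have, for all $y\in\wt A$ and $G\in A^\vee$,
\begin{equation}\label{eq:adj}
\begin{aligned}
\langle F\ract x,y\rangle&=\langle F,xy\rangle,&\langle G,F\lact x\rangle&=\langle GF,x\rangle,\\
\langle x\lact F,y\rangle&=\langle F,yx\rangle,\quad&\langle G,x\ract F\rangle&=\langle FG,x\rangle.
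\end{aligned}
\end{equation}
The identities on the left, read for $y=b(\psi)$, show that $F\ract x$ and $x\lact F$ lie in $A^\vee$. By \eqref{eq:adj} and Lemma~\ref{lem:dual}(b), the four operations extend to well-defined bilinear maps in $x\in\wt A$ and $F\in A^\vee$. Define a product on $\cD(A)$ by
\begin{equation}\label{eq:D}
(x+F)(y+G)=(xy+F\lact y+x\ract G)+(FG+x\lact G+F\ract y).
\end{equation}
The identities \eqref{eq:adj} say precisely that $\langle uv,w\rangle$ is unchanged by cyclic permutations of $u,v,w$. Hence \eqref{eq:D} is the unique product which extends \eqref{eq:coeff} and \eqref{eq:FG} and makes the form invariant. Put
\begin{equation}\label{eq:Omega}
\Omega(u,v,w,z)=\langle(uv)w-u(vw),z\rangle=\langle uv,wz\rangle-\langle vw,zu\rangle.
\end{equation}

\begin{lem}\label{lem:key}
Let $S\subset A^\vee$ be total. Then $(A,\Delta)$ is an ASI conformal bialgebra if and only if
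\[
\Omega(F_1,F_2,F_3,x)=\Omega(x,y,F,G)=\Omega(x,F,y,G)=0
\]
for all $x,y\in\wt A$ and $F_1,F_2,F_3,F,G\in S$.
\end{lem}

\begin{proof}
Let $x=a(\phi)$ and $y=b(\psi)$. By \eqref{eq:FG},
\[
\Omega(F_1,F_2,F_3,x)=\int\phi\,(F_1\ot F_2\ot F_3)\big((\Delta\ot I)\Delta(a)-(I\ot\Delta)\Delta(a)\big).
\]
For $w=\sum_n\la^nw_n\in(A\ot A)[\la]$, put $[w]=\sum_n\int\phi^{(n)}\psi\,(F\ot G)(w_n)$. Multiplying $w$ by $\la$, $\p_1$ or $\p_2$ differentiates $\phi$, the value of $F$ or the value of $G$ respectively. By integration by parts, multiplying $w$ by $-\la-\p_1-\p_2$ differentiates $\psi$. Therefore, by \eqref{eq:act} and \eqref{eq:adj},
\begin{align*}
\Omega(x,y,F,G)&=\langle FG,xy\rangle-\langle y\lact F,G\lact x\rangle-\langle G\ract x,y\ract F\rangle\\
&=\langle FG,xy\rangle-\langle F,(G\lact x)y\rangle-\langle G,x(y\ract F)\rangle\\
&=[\Delta(a_\la b)]-[{a_{(1)}}_{\la+\p_2}b\ot a_{(2)}]-[b_{(1)}\ot a_\la b_{(2)}],
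\end{align*}
which is $[\Gamma_\la(a,b)]$ by \eqref{eq:Gamma}. In the same way,
\begin{align*}
\Omega(x,F,y,G)&=\langle xF,yG\rangle-\langle Fy,Gx\rangle\\
&=\langle F,(y\ract G)x\rangle+\langle G,(x\ract F)y\rangle-\langle F,y(G\lact x)\rangle-\langle G,x(F\lact y)\rangle\\
&=[{b_{(2)}}_{-\la-\p_1}a\ot b_{(1)}]+[a_{(1)}\ot{a_{(2)}}_{\la+\p_1}b]\\
&\qquad-[b_{-\la-\p_1-\p_2}a_{(1)}\ot a_{(2)}]-[b_{(2)}\ot a_\la b_{(1)}],
\end{align*}
which is $-[\Theta_\la(a,b)]$ by \eqref{eq:Theta}. Now apply Lemma~\ref{lem:dual}(c).
\end{proof}

\begin{thm}\label{thm:smooth}
Let $A$ be an arbitrary associative conformal algebra. For a coproduct $\Delta$ on $A$, the following are equivalent:
\begin{enumerate}
\item[(1)] $(A,\Delta)$ is an ASI conformal bialgebra;
\item[(2)] there is a smooth double construction over $A$ in which the product of $A^\vee$ is \eqref{eq:FG};
\item[(3)] $\wt A$ and $A^\vee$ form a matched pair of associative algebras under the actions \eqref{eq:act}, that is, the product \eqref{eq:D} is associative.
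\end{enumerate}
Moreover, \eqref{eq:D} gives a bijection between the ASI conformal bialgebra structures on $A$ and the smooth double constructions over $A$.
\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by the uniqueness of \eqref{eq:D}. Since the form has zero kernel, (3) means that $\Omega=0$. By \eqref{eq:Omega}, $\Omega(v,w,z,u)=-\Omega(u,v,w,z)$. So it is enough to consider arguments lying in $\wt A$ or in $A^\vee$, up to cyclic permutation.

If all four arguments lie in the same summand, then $\Omega$ vanishes, because both summands are isotropic subalgebras. If exactly three lie in $\wt A$, then $\Omega$ vanishes, because $\wt A$ is associative. The remaining three cases are those of Lemma~\ref{lem:key}. Taking $S=A^\vee$ there, we see that (1) and (3) are equivalent. The last assertion now follows from Proposition~\ref{pro:peetre} and the uniqueness of \eqref{eq:D}.
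\end{proof}

\section{Conformal doubles and local conformal duals}
We now ask when the double can be realized as an associative conformal algebra containing $A$. For this we allow a submodule in place of the whole conformal dual. In this section, $\Delta$ is a coproduct on $A$.

\begin{defi}
A {\bf conformal double} of $(A,\Delta)$ is an associative conformal algebra $A\oplus B$, where $B$ is a separating submodule of $A^{*c}$, such that $A$ and $B$ are subalgebras, the product of $B$ is \eqref{eq:dualprod}, and the form \eqref{eq:nat} is invariant.
\end{defi}

The condition that $B$ is separating means that the form is faithful on $A\oplus B$.

Put $\wh A=A\oplus A^{*c}$. For $a\in A$ and $f\in A^{*c}$, define $f\ract_\la a$ and $a\lact_\la f$ in $A^{*c}[[\la]]$ by
\begin{equation}\label{eq:cact}
(f\ract_\la a)_\mu(b)=f_\la(a_{\mu-\la}b),\qquad(a\lact_\la f)_\mu(b)=f_{\mu-\la}(b_{-\mu}a),\qquad\forall\ b\in A.
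\end{equation}
Extend \eqref{eq:dualprod} to a bilinear map $\wh A\times\wh A\to\wh A[[\la]]$, written $u*_\la v=\sum_n\la^nu_{[n]}v$, by $a*_\la b=a_\la b$ and
\begin{equation}\label{eq:star}
f*_\la a=f_\la(a_{(2)})\,a_{(1)}+f\ract_\la a,\qquad a*_\la f=f_{-\la-\p}(a_{(1)})\,a_{(2)}+a\lact_\la f.
\end{equation}
It is immediate from these formulas that $*_\la$ is sesquilinear. An ordered pair $(u,v)$ is called {\bf local} if $u*_\la v$ is a polynomial in $\la$. A subset of $\wh A$ is {\bf local} if all ordered pairs of its elements are local.

For $f\in A^{*c}$ and $\phi\in\cE_c$, let $f(\phi)\in A^\vee$ be the map $b\mapsto f_D(b)\phi$, where $D$ is substituted for $\la$. Thus $u(\phi)\in\cD(A)$ is defined for every $u\in\wh A$. If $u(\phi)=0$ for all $\phi$, then $u=0$. This is clear on $A^{*c}$, and holds on $A$ because $A^\vee$ is total.

\begin{lem}\label{lem:formal}
\begin{enumerate}
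\item[(a)] The form \eqref{eq:nat} is invariant for $*_\la$, and the product of any conformal double is the restriction of $*_\la$.
\item[(b)] If $(u,v)$ is local, or if $\phi$ agrees with a polynomial near the support of $\psi$, then the product \eqref{eq:D} satisfies
\[
u(\phi)\,v(\psi)=\sum_n(u_{[n]}v)(\phi^{(n)}\psi).
\]
\item[(c)] If $(A,\Delta)$ is an ASI conformal bialgebra, then in $\wh A[[\la,\mu]]$,
\[
(u*_\la v)*_{\la+\mu}w=u*_\la(v*_\mu w),\qquad\forall\ u,v,w\in\wh A.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Attach to $u,v,w$ variables $\alpha,\beta,\gamma$ with sum zero. Invariance of a symmetric form says that $\langle u*_\alpha v,w\rangle_{-\gamma}$ is unchanged when the arguments are permuted cyclically together with their variables. By \eqref{eq:dualprod}, \eqref{eq:cact} and \eqref{eq:star}, the three cyclic permutations of $(f,a,b)$ all give $f_\alpha(a_\beta b)$, and those of $(f,g,a)$ all give $f_\alpha(a_{(1)})g_\beta(a_{(2)})$. Triples in a single summand give zero. So the form is invariant.

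In a conformal double $A\oplus B$, invariance forces the same values. Hence the coefficients of $u_\la v-u*_\la v$ are orthogonal to $A\oplus B$. They vanish since $B$ is separating.

(b) Under either assumption the sum is finite. For $u,v\in A$ the formula is \eqref{eq:coeff}. Let $(u,v)$ be $(f,a)$, $(a,f)$ or $(f,g)$. The $\wt A$-component of $u(\phi)v(\psi)$ is respectively
\[
a_{(1)}\big(\psi\,f_D(a_{(2)})\phi\big),\qquad a_{(2)}\big(\phi\,f_D(a_{(1)})\psi\big),\qquad0.
\]
This agrees with \eqref{eq:star} by the rule preceding \eqref{eq:coeff}. The value at $b$ of the $A^\vee$-component is obtained by replacing $\la^i\nu^j$ with $\phi^{(i)}\psi^{(j)}$ in, respectively,
\[
f_\la(a_\nu b),\qquad f_\nu(b_{-\la-\nu}a),\qquad f_\la(b_{(1)})g_\nu(b_{(2)}).
\]
These are the expressions \eqref{eq:cact} and \eqref{eq:dualprod} at $\mu=\la+\nu$. By the Leibniz rule, the right-hand side of the formula has the same value at $b$.

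(c) Let $\sum\la^m\mu^nz_{mn}$ be the difference of the two sides. Given $i,j\ge0$ and $\chi\in\cE_c$, choose $\psi\in\cE_c$ equal to $t^j$ near the support of $\chi$, and $\phi\in\cE_c$ equal to $t^i$ near the supports of $\psi$ and $\chi$. Then (b) applies to every product in the associator of $u(\phi),v(\psi),w(\chi)$. This associator is zero by Theorem~\ref{thm:smooth}. As in \eqref{eq:assoc}, we get
\[
\sum_{m\le i,\ n\le j}z_{mn}\big((t^i)^{(m)}(t^j)^{(n)}\chi\big)=0.
\]
By induction on $i+j$, we obtain $z_{ij}(\chi)=0$ for all $\chi$, and so $z_{ij}=0$.
\end{proof}

The next statement is a form of Dong's lemma (see \cite{K}). It will be important that (a) makes no assumption on $u$.

\begin{lem}\label{lem:dong}
Let $(A,\Delta)$ be an ASI conformal bialgebra, $u,v,w\in\wh A$ and $n\ge0$.
\begin{enumerate}
\item[(a)] If $(v,w)$ is local, then $(u_{[n]}v,w)$ is local.
\item[(b)] If $(u,v)$ and $(v,w)$ are local, then $(u,v_{[n]}w)$ is local.
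\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:formal}(c), $(u*_\la v)*_\nu w=u*_\la(v*_{\nu-\la}w)$. If $(v,w)$ is local, then the right-hand side has bounded degree in $\nu$, which proves (a). If $(u,v)$ is local too, then the left-hand side is a polynomial in $\la$ and $\nu$. Hence $u*_\la(v*_\mu w)$ is a polynomial, which proves (b).
\end{proof}

\begin{defi}
The {\bf local conformal dual} $A^\loc$ is the submodule of all $f\in A^{*c}$ such that $f\ract_\la a$ and $a\lact_\la f$ are polynomials for every $a\in A$.
\end{defi}

Thus $A^\loc$ does not depend on $\Delta$, and $f\in A^\loc$ if and only if $(f,a)$ and $(a,f)$ are local for all $a\in A$. It is enough to let $a$ run through generators of the $H$-module $A$. Let $\ell(a)$ be the $\CC$-span of the coefficients of all $L(b)_\mu a$, $b\in A$, and let $\rho(a)$ be that of all $R(b)_\mu a$, $b\in A$. The right-hand sides in \eqref{eq:cact} equal $f_\la(R(b)_{-\mu}a)$ and $f_{\mu-\la}(L(b)_{-\mu}a)$. Therefore
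\begin{equation}\label{eq:loc}
f\in A^\loc\iff f\text{ has bounded degree on }\ell(a)+\rho(a)\text{ for each }a\in A.
\end{equation}

\begin{pro}\label{pro:crit}
The pair $(A,\Delta)$ has a conformal double if and only if it is an ASI conformal bialgebra and $A^\loc$ contains a separating local subset $S$. In this case there is a conformal double $A\oplus B$ with $S\subset B$, and every conformal double satisfies $B\subset A^\loc$.
\end{pro}

\begin{proof}
Let $A\oplus B$ be a conformal double. By Lemma~\ref{lem:formal}(a), $B$ is a separating local subset of $A^\loc$. By Lemma~\ref{lem:formal}(b) and the computation \eqref{eq:assoc}, the associator of $u(\phi),v(\psi),w(\chi)$ in $\cD(A)$ vanishes for all $u,v,w\in A\oplus B$. The set $\{f(\phi)\mid f\in B,\ \phi\in\cE_c\}$ is total, since $B$ is separating. By Lemma~\ref{lem:key}, $(A,\Delta)$ is an ASI conformal bialgebra.

Conversely, use Zorn's lemma to choose a maximal local subset $E\subset\wh A$ containing $A\cup S$. By sesquilinearity it is a submodule, so $E=A\oplus B$ with $S\subset B\subset A^{*c}$. Let $u,v\in E$ and $z=u_{[n]}v$. By Lemma~\ref{lem:dong}, $(z,w)$ and $(w,z)$ are local for all $w\in E$. In particular $(v,z)$ is local, and hence so is $(z,z)$. By maximality, $z\in E$. Now Lemma~\ref{lem:formal} shows that $E$ is a conformal double.
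\end{proof}

The existence of $S$ appears to depend on $\Delta$. For two large classes of algebras it does not.

\begin{thm}\label{thm:conf}
Let $A$ be an associative conformal algebra which is finitely generated, or has zero right annihilator, or has zero left annihilator. The following are equivalent:
\begin{enumerate}
\item[(1)] $A$ is a subalgebra of an associative conformal algebra with a faithful symmetric invariant conformal bilinear form;
\item[(2)] $A^\loc$ is separating;
\item[(3)] for every coproduct $\Delta$, the pair $(A,\Delta)$ is an ASI conformal bialgebra if and only if it has a conformal double.
\end{enumerate}
If these conditions fail, then no coproduct on $A$ has a conformal double. If they hold and $A$ is finitely generated, then every ASI conformal bialgebra structure on $A$ has $A\oplus A^\loc$ as its largest conformal double.
\end{thm}

\begin{proof}
The existence of any conformal double implies (1). In particular, (3) implies (1), by taking $\Delta=0$.

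Assume (1). For $u$ in the larger algebra, define $f\in A^{*c}$ by $f_\la(b)=\langle u,b\rangle_\la$. By symmetry and invariance,
\[
(f\ract_\la a)_\mu(b)=\langle u_\la a,b\rangle_\mu,\qquad(a\lact_\la f)_\mu(b)=\langle a_\la u,b\rangle_\mu.
\]
Hence $f\in A^\loc$. These functionals are separating since the form is faithful. So (2) holds.

Assume (2), and let $(A,\Delta)$ be an ASI conformal bialgebra. By Proposition~\ref{pro:crit}, it remains to find a separating local subset $S\subset A^\loc$, and to show that $S=A^\loc$ will do when $A$ is finitely generated.

\emph{Case 1: $A$ is generated by a finite set $X$.} Choose finitely many $p_i,q_i\in A$ such that $\Delta(X)$ lies in the span of the $p_i\ot q_i$. Put
\[
P=\sum_i\big(\CC p_i+\rho(p_i)\big),\qquad Q=\sum_i\big(\CC q_i+\ell(q_i)\big),\qquad W=\CC[\p^{\ot^2}](P\ot Q).
\]
By \eqref{eq:LR}, $R(b)_\la P\subset P[\la]$ and $L(a)_\la Q\subset Q[\la]$ for all $a,b\in A$. Each of the operators $T_\la=R(b)_\la\ot I$ and $T_\la=I\ot L(a)_\la$ satisfies $T_\la\p^{\ot^2}=(\p^{\ot^2}+\la)T_\la$, and therefore maps $W$ into $W[\la]$. Since $\Gamma_\la(a,b)=0$, the submodule $\Delta^{-1}(W)$ is a subalgebra. It contains $X$, so $\Delta(A)\subset W$.

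Let $f,g\in A^\loc$. By \eqref{eq:loc}, $f$ has bounded degree on $P$ and $g$ has bounded degree on $Q$. For any $b\in A$, the polynomial $(f*_\la g)_\mu(b)$ is a sum of terms $\mu^kf_\la(p)g_{\mu-\la}(q)$ with $p\in P$ and $q\in Q$. Its degree in $\la$ is thus bounded independently of $b$. Hence $A^\loc$ is local.

\emph{Case 2: the right annihilator is zero.} Let $S$ be the set of coefficients of all $f\ract_\la a$ with $f\in A^\loc$ and $a\in A$. Each $h\in S$ differs from some $f_{[n]}a$ by an element of $A$. For $w\in A\oplus A^\loc$, the pair $(a,w)$ is local, so $(h,w)$ is local by Lemma~\ref{lem:dong}(a). For $c\in A$, the pairs $(c,f)$ and $(f,a)$ are local, so $(c,h)$ is local by Lemma~\ref{lem:dong}(b). Thus $S\subset A^\loc$, and $S$ is local.

If all elements of $S$ vanish at $b$, then $f_\la(a_{\mu-\la}b)=0$ for all $f\in A^\loc$ and $a\in A$. By (2), $b$ lies in the right annihilator. Hence $S$ is separating.

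\emph{Case 3: the left annihilator is zero.} The opposite of the algebra $\cD(A)$ is a smooth double construction over $A^\op$ with coproduct $\tau\Delta$. So $(A^\op,\tau\Delta)$ is an ASI conformal bialgebra by Theorem~\ref{thm:smooth}. Also $(A^\op)^\loc=A^\loc$ by \eqref{eq:loc}. By Case 2, $(A^\op,\tau\Delta)$ has a conformal double. Its opposite algebra is a conformal double of $(A,\Delta)$.
\end{proof}

We close the section with two examples. The first shows that the hypothesis of Theorem~\ref{thm:conf} cannot be dropped.

\begin{ex}
Let $\mathfrak m$ be the algebra of polynomials in $z_1,z_2,\dots$ without constant term. Let $U=\CC c\oplus\mathfrak m$ with $cU=Uc=0$, and $A=\Cur(U)$. Both annihilators of $A$ equal $Hc$. Every linear functional on $U$ extends to an element of $A^\loc$, so $A^\loc$ is separating. Define
\[
\Delta(z_n)=\p^nc\ot c,\qquad\Delta(c)=0,\qquad\Delta(\mathfrak m^2)=0.
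\]
Every term in the axioms vanishes, so $(A,\Delta)$ is an ASI conformal bialgebra. But $(f*_\la f)_\mu(z_n)=\la^nf_\la(c)f_{\mu-\la}(c)$, so $(f,f)$ is local only if $f_\la(c)=0$. Hence $(A,\Delta)$ has no conformal double, whereas $(A,0)$ has one by Proposition~\ref{pro:crit}.
\end{ex}

The second is a quotient of \cite[Example 4.11]{HB}. It shows that, in the presence of torsion, even the matched pair formed with $A^{*c}$ does not detect the bialgebra axioms.

\begin{ex}
Let $A=Ha\oplus\CC c$ with $\p c=0$ and $a_\la a=p(\la)c$ for a polynomial $p$, all products with $c$ being zero. Let $\Delta(a)=a\ot c$ and $\Delta(c)=c\ot c$. Then $\Delta$ is coassociative and $\Gamma=0$. The only value of $\Theta$ on the generators which may be nonzero is
\[
\Theta_\la(a,a)=(p(\la)+p(-\la))\,c\ot c.
\]
So $(A,\Delta)$ is an ASI conformal bialgebra, and $\cD(A)$ is associative, exactly when $p$ is odd. On the other hand, every element of $A^{*c}$ vanishes on torsion. Hence all products in $\wh A$ lie in $\CC[\la]c$, and all products with $c$ vanish. Thus $\wh A$ is an associative conformal algebra for every $p$, and there is no conformal double for any $p$.
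\end{ex}

\section{Double constructions of Frobenius conformal algebras of infinite rank}
We return to Definition~\ref{def:HB}, which requires the whole conformal dual and a non-degenerate form, and find its exact range among countably generated $H$-modules.

The form \eqref{eq:nat} is non-degenerate on $A\oplus A^{*c}$ if and only if the canonical map $A\to(A^{*c})^{*c}$ is bijective, that is, $A$ is a reflexive $H$-module. The following lemma is proved by the classical arguments of Pontryagin and Specker (\cite{S}) for abelian groups.

\begin{lem}\label{lem:specker}
A countably generated $H$-module $M$ is reflexive if and only if it is free.
\end{lem}

\begin{proof}
Let $M$ be reflexive. Then $M^{*c}$ is separating, and $M$ is torsion-free. Let $M_n$ consist of the $m\in M$ such that, for some $0\neq p\in H$, $pm$ lies in the span of the first $n$ generators. It has finite rank, so finitely many functionals embed it in some $H^k$. Hence $M_{n+1}/M_n$ is finitely generated and torsion-free, and so free. Therefore $M\cong\bigoplus_{n\ge0}M_{n+1}/M_n$ is free.

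For the converse, we must show that every homomorphism $\theta:\prod_{i\ge1}H\to H$ is a finite combination of the coordinate projections. Let $p_i$ be the value of $\theta$ on the $i$th unit vector. If $q\in H$ divides $x_i$ for all $i>k$, then
\begin{equation}\label{eq:cong}
\theta((x_i)_i)\equiv\sum_{i\le k}x_ip_i\pmod q.
\end{equation}
Choose $0<n_1<n_2<\cdots$ with $n_{i+1}>n_i+\deg p_i$. By \eqref{eq:cong}, the polynomial $\theta((\p^{n_i})_i)$ equals $\sum_i\p^{n_i}p_i$ in $\CC[[\p]]$. There is no cancellation in this series, so almost all $p_i$ vanish.

After subtracting a finite combination of projections, we may assume that all $p_i$ vanish. Write any sequence as $x_i=\p^iy_i+(\p-1)^iz_i$. By \eqref{eq:cong}, $\theta((\p^iy_i)_i)$ is divisible by every power of $\p$, and $\theta(((\p-1)^iz_i)_i)$ by every power of $\p-1$. Hence $\theta=0$.
\end{proof}

\begin{lem}\label{lem:bounded}
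Suppose that $A$ is free with a finite or countable basis $e_1,e_2,\dots$.
\begin{enumerate}
\item[(a)] Every $f\in A^{*c}$ has bounded degree on a subspace $V\subset A$ if and only if $\dim V<\infty$.
\item[(b)] $A^{*c}$ is local if and only if $\Delta(A)$ is a finitely generated $H$-module.
\end{enumerate}
\end{lem}

\begin{proof}
The ``if'' parts are clear; for (b), note that replacing $b$ by $\p b$ multiplies \eqref{eq:dualprod} by $\mu$. For the converses, put $A_n=He_1\oplus\cdots\oplus He_n$.

(a) If $V\subset A_n$ for some $n$, then the coordinate functionals show that $\dim V<\infty$. Otherwise, choose $v_k\in V$ with $v_k\in A_{n_k}\setminus A_{n_k-1}$ and $n_1<n_2<\cdots$. Set $f_\la(e_i)=0$ for $i\notin\{n_1,n_2,\dots\}$, and choose $f_\la(e_{n_k})$ successively of such high degree that $\deg f_\la(v_k)\ge k$. Then $f$ has unbounded degree on $V$.

(b) Assume that $A^{*c}$ is local, and write $\Delta(b)=\sum_{i,j}P^b_{ij}(\p_1,\p_2)\,e_i\ot e_j$. Suppose first that $\Delta(A)\subset A_n\ot A_n$ for some $n$. For the coordinate functionals, $(e_i^**_\la e_j^*)_\mu(b)=P_{ij}^b(\la,\mu-\la)$. These polynomials have degree at most some $m$ in $\la$, independently of $b$. So $\Delta(A)$ lies in the submodule generated by the $\p^ke_i\ot e_j$ with $k\le m$ and $i,j\le n$, and is finitely generated.

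Suppose that there is no such $n$. Replacing $\Delta$ by $\tau\Delta$ interchanges $f$ with $g$ and $\la$ with $\mu-\la$ in \eqref{eq:dualprod}. So we may assume that $\Delta(A)$ lies in no $A_n\ot A$. Choose $b_k\in A$ and $n_1<n_2<\cdots$ such that $\Delta(b_k)$ lies in $A_{n_k}\ot A$ but not in $A_{n_k-1}\ot A$. The coefficients of all $P_{ij}^{b_k}$ generate a countable field. Choose complex numbers $g_\la(e_j)$ linearly independent over this field. Then
\[
(f*_\la g)_\mu(b_k)=\sum_{i\le n_k}Q_i^k(\la,\mu)f_\la(e_i),
\]
where the polynomials $Q_i^k$ do not depend on $f$ and $Q_{n_k}^k\ne0$. As in (a), there is an $f$ for which this has degree at least $k$ in $\la$ for every $k$. This contradicts locality.
\end{proof}

\begin{thm}\label{thm:full}
Let $A$ be an associative conformal algebra which is countably generated as an $H$-module, and let $\Delta$ be a coproduct on $A$. Then $(A,\Delta)$ has a double construction of Frobenius conformal algebra if and only if it is an ASI conformal bialgebra and the following conditions hold:
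\begin{enumerate}
\item[(1)] $A$ is a free $H$-module;
\item[(2)] $\ell(a)$ and $\rho(a)$ are finite-dimensional for every $a\in A$;
\item[(3)] $\Delta(A)$ is a finitely generated $H$-module.
\end{enumerate}
\end{thm}

\begin{proof}
Such a double construction is a conformal double with $B=A^{*c}$ for which $A$ is reflexive. By Proposition~\ref{pro:crit}, it exists if and only if $(A,\Delta)$ is an ASI conformal bialgebra, $A$ is reflexive, $A^\loc=A^{*c}$, and $A^{*c}$ is local. Reflexivity is (1) by Lemma~\ref{lem:specker}. Given (1), the last two conditions are (2) and (3) by \eqref{eq:loc} and Lemma~\ref{lem:bounded}.
\end{proof}

\begin{rmk}
Conditions (2) and (3) hold for every finite $A$, so we recover the first equivalence in Theorem~\ref{thm:HB}. All three conditions also hold in infinite rank, for instance for the direct sum of a finite free ASI conformal bialgebra and countably many finite free associative conformal algebras with zero coproduct.
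\end{rmk}

The following consequence shows that passing from $A^{*c}$ to $A^\loc$ in Theorem~\ref{thm:conf} is necessary.

\begin{cor}
If $A$ is finitely generated and $(A,\Delta)$ has a double construction of Frobenius conformal algebra, then $A$ is finite and free.
\end{cor}

\begin{proof}
The module $A$ is countably generated, so Theorem~\ref{thm:full} applies. Let $X$ be a finite generating set. By \eqref{eq:LR}, the submodule generated by $X$ and the spaces $\ell(x)$, $x\in X$, is a left ideal, and hence equals $A$. Now use conditions (1) and (2).
\end{proof}

\section{Differential conformal algebras and pseudodifferential operators}
We compute the local conformal dual of a unital differential conformal algebra. This turns Theorem~\ref{thm:conf} into a simple condition on the derivation, which fails for $\Cend_N$.

\begin{thm}\label{thm:diff}
Let $U$ be a unital associative algebra with a locally nilpotent derivation $d$, and let $A=\Diff(U,d)$. The common kernel of $A^\loc$ is $H\ot\bigcap_md^m(U)$. Consequently, an ASI conformal bialgebra structure on $A$ has a conformal double if and only if $\bigcap_md^m(U)=0$.
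\end{thm}

\begin{proof}
Let $f\in A^{*c}$, and write $f_\la|_U=\sum_i\la^if_i\in U^*[[\la]]$. For $a,b\in U$, we have
\begin{align*}
(a\lact_\la f)_\mu(b)&=f_{\mu-\la}\big(b\,e^{-\mu d}(a)\big),\\
(f\ract_\la a)_\mu(b)&=(f_\la\circ e^{-\la d})\big(e^{\la d}(a)\,e^{\mu d}(b)\big).
\end{align*}
Hence $f\in A^\loc$ if and only if both $f_\la|_U$ and $f_\la|_U\circ e^{-\la d}$ lie in $U^*[\la]$. For the ``only if'' part, take $a=1$ and $\mu=0$.

Suppose that both have degree at most $n$. For $n<k\le2n+1$, the coefficient of $\la^k$ in the second is $\sum_{i\le n}f_i\circ(-d)^{k-i}/(k-i)!=0$. Multiplying by $k!$ and composing with $(-d)^{2n+1-k}$, we obtain
\[
\sum_{i=0}^nk(k-1)\cdots(k-i+1)\,f_i\circ(-d)^{2n+1-i}=0.
\]
The left-hand side is a polynomial in $k$ of degree at most $n$ with $n+1$ roots. So $f_i\circ d^{2n+1-i}=0$ for each $i$, and $f$ vanishes on $d^{2n+1}(U)$. Thus $A^\loc$ vanishes on $H\ot\bigcap_md^m(U)$.

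Conversely, let $a=\sum_j\p^ja_j$ with $a_j\in U$, and suppose that $a_k\notin d^m(U)$ for some $k$ and $m$. Choose $f_0\in U^*$ which vanishes on $d^m(U)$ but not at $a_k$, and let $f_\la|_U=f_0$. By the criterion above, $f\in A^\loc$, and $f_\la(a)=\sum_j\la^jf_0(a_j)\ne0$. This proves the first assertion.

Since $1_{[0]}b=b$ for all $b\in A$, the right annihilator of $A$ is zero. The second assertion follows from Theorem~\ref{thm:conf}.
\end{proof}

\begin{cor}\label{cor:cend}
Every ASI conformal bialgebra structure on $\Cur(U)$, where $U$ is a unital algebra of any dimension, has a conformal double. On the other hand, $(\Cend_N)^\loc=0$. Hence $\Cend_N$ is not a subalgebra of any associative conformal algebra with a faithful symmetric invariant form, and no coproduct on it has a conformal double.
\end{cor}

\begin{proof}
In the first case $d=0$. In the second case $d=d/dx$ is surjective on $M_N(\CC[x])$. Apply Theorems~\ref{thm:diff} and~\ref{thm:conf}.
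\end{proof}

Finally, Theorem~\ref{thm:smooth} does apply to $\Cend_N$, and relates it to the well-known Manin triple of pseudodifferential operators (\cite{Ad,KZ}).

\begin{ex}
Let $A=\Cend_N$ and $\xi=-D$. Let $\Psi$ be the algebra of formal series $\sum_{k\le k_0}u_k\xi^k$, where $u_k\in M_N(\cE)$ has compact support for $k\ge0$, with
\[
\xi^ku=\sum_{n\ge0}(-1)^n\binom knu^{(n)}\xi^{k-n}.
\]
It is the direct sum of the subalgebras $\Psi_+$ and $\Psi_-$ of series with only nonnegative and only negative powers of $\xi$. Let $\res$ denote the coefficient of $\xi^{-1}$, and put $\langle P,Q\rangle=\int\tr\res(PQ)$. The integrand is zero if $P,Q$ lie in the same summand, and has compact support if one of them lies in $\Psi_+$. The form is clearly invariant. It is symmetric because $\tr\res(PQ-QP)$ is the derivative of a bilinear differential polynomial in the coefficients of $P$ and $Q$ (\cite{Ad}).

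Since $\phi\,\xi^k=\sum_n\binom kn\xi^{k-n}\phi^{(n)}$ for $k\ge0$, the map $(mx^k)(\phi)\mapsto m\xi^k\phi$, where $m\in M_N(\CC)$, is an isomorphism of algebras $\wt A\to\Psi_+$. Identify $\sum_{k\ge0}u_k\xi^{-k-1}\in\Psi_-$ with the element $F\in A^\vee$ given by $F(mx^k)=\tr(u_km)$. Then $\Psi=\cD(A)$ as spaces with a bilinear form. We have
\[
u\xi^{-i-1}\cdot v\xi^{-j-1}=\sum_{n\ge0}\binom{i+n}nuv^{(n)}\xi^{-i-j-n-2},
\]
and $\tr(uvm)=\sum_{p,q}\tr(uE_{pq})\tr(vmE_{qp})$ for the matrix units $E_{pq}$. So the product of $\Psi_-$ is \eqref{eq:FG} for the coproduct
\[
\Delta(mx^k)=\sum_{p,q=1}^N\ \sum_{i+j+n=k-1}\binom{i+n}nE_{pq}x^i\ot\p^n(mE_{qp}x^j).
\]
By Theorem~\ref{thm:smooth}, $(\Cend_N,\Delta)$ is an ASI conformal bialgebra whose smooth double construction is $\Psi$. By Corollary~\ref{cor:cend}, it has no conformal double.
\end{ex}

\end{document}
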